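\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{clm}{Claim}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator*{\einf}{ess\,inf}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\GG}{{\mathbf G}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\wt}{\widetilde}

\begin{document}

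\title{On model-theoretic connected components of lattices in products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be an irreducible lattice in a product $G$ of two arbitrary locally compact second countable groups, expanded by predicates for all subsets. We prove a superrigidity theorem for thick subsets of $\Gamma$: a power of any such set, with an absolute exponent, contains the trace of a thick neighborhood of the identity in an extension of $G$ by a compact Lie group. We deduce that ${\Gamma^*}^{00}/{\Gamma^*}^{000}$ is a central extension of the product of the corresponding quotients of the two factors. We also give a criterion, in terms of 2-cocycles, for this group to be trivial.

This yields classes of non-amenable groups in which the two connected components coincide. They include anisotropic $S$-arithmetic groups and the simple groups of Burger and Mozes. The latter, although they are amalgams of free groups, turn out to be absolutely connected. We also show that the group of rational points of a simply connected, absolutely almost simple algebraic group over a global field is absolutely connected if and only if it is minimally almost periodic.
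\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Gamma$ be a group, regarded as a first order structure in which every subset is named, and let $\Gamma^*$ be its interpretation in a monster model. This paper compares two normal subgroups of $\Gamma^*$:
\begin{itemize}
\item ${\Gamma^*}^{00}$, the least type-definable subgroup whose index is bounded,
\item ${\Gamma^*}^{000}$, the least invariant subgroup whose index is bounded.
\end{itemize}
Both are taken over $\emptyset$, or equivalently over $\Gamma$. The quotient $\Gamma^*/{\Gamma^*}^{00}$ is the Bohr compactification of $\Gamma$. The quotient $\Gamma^*/{\Gamma^*}^{000}$ is the counterpart for groups of the Lascar group of a theory, and ${\Gamma^*}^{00}/{\Gamma^*}^{000}$ measures the failure of $G$-compactness. It also measures the failure of Bogolyubov's lemma: it is trivial as soon as a fixed power of every thick subset of $\Gamma$ is a Bohr set.

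Conversano and Pillay \cite{CP} showed that the two components can differ. Gismatullin and Krupi\'nski \cite{GK} traced this phenomenon to 2-cocycles with finite image, and used quasi-characters to exhibit it in free groups, surface groups and $\SL_2(\Z)$. In \cite[Subsection 4.2]{GK} they proposed the following problem.

\begin{question}\label{q:main}
For which groups $\Gamma$, expanded by all subsets, is ${\Gamma^*}^{00}={\Gamma^*}^{000}$?
\end{question}

We know of two general methods of proving equality. The first uses an invariant mean, and covers amenable groups \cite{KP, HKP}. The second writes every element as a product of boundedly many elements of subgroups which are already understood, as in Gismatullin's treatment of Chevalley groups \cite{Gi}. No such decomposition is apparent in, say, a cocompact lattice in a product of two trees. Anisotropic $S$-arithmetic groups over number fields are known not to be boundedly generated by cyclic subgroups \cite{CRRZ}.

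We do not answer Question \ref{q:main} for all groups. We treat \emph{irreducible lattices}, that is, lattices in a product $G=G_1\times G_2$ of locally compact second countable groups whose projections to both factors are dense. Nothing else is assumed: the factors need not be linear or compactly generated, and the lattice need not be cocompact or finitely generated. In Section \ref{sec:main} we prove that thick subsets of such a lattice $\Gamma$ come from the ambient group, up to a compact Lie group (Theorem \ref{thm:main}). From this we obtain an exact sequence
\[
1\longrightarrow Z\longrightarrow {\Gamma^*}^{00}/{\Gamma^*}^{000}\longrightarrow
{G_1^*}^{00}/{G_1^*}^{000}\times {G_2^*}^{00}/{G_2^*}^{000}\longrightarrow 1
\]
in which $Z$ is central and the components on the right are those of the topological groups $G_i$ (Corollary \ref{cor:main}). In Section \ref{sec:ext} we assume that the factors are absolutely connected as topological groups. We show that the only remaining obstruction to ${\Gamma^*}^{00}={\Gamma^*}^{000}$ then lies in central extensions, the mechanism isolated in \cite{CP, GK}. Section \ref{sec:ex} contains the applications to groups acting on products of trees, to $S$-arithmetic groups in every characteristic, and to groups of rational points over global fields.

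The closest earlier result is the theorem of Burger and Monod \cite{BMon} that the second bounded cohomology of an irreducible lattice comes from the factors. Shalom \cite{Sh} proved an analogue for reduced first cohomology. The Burger--Monod theorem controls quasi-characters, and hence the examples of the kind built in \cite{GK}. However, ${\Gamma^*}^{00}/{\Gamma^*}^{000}$ can be far from abelian \cite{Gi}. By Hrushovski's work \cite{Hr}, it is governed by quasi-homomorphisms to arbitrary compact groups, with arbitrary normal error sets. For unitary groups with the operator norm, such maps on many higher rank lattices were understood in \cite{BOT, GLMR}, by bounded generation and by a linearization argument respectively. We have to handle all bi-invariant metrics at once, and our proof uses no linearization.

Several ideas in the proof are borrowed. Passing from the trivialization of a cocycle on one group to its centralizer is a standard move in cocycle superrigidity (see e.g.\ \cite{MS, Po}). We use the structure theory of ergodic extensions of Furstenberg and Zimmer \cite{Fu, Z1, Z2}, and Bogolyubov's Fourier argument. The extremal choice which produces an invariant object is in the spirit of \cite{BL}.

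We end the introduction with the notions used throughout. Locally compact groups are assumed second countable, and a \emph{neighborhood} is a neighborhood of the identity $e$.

\begin{definition}
Let $G$ be a topological group, possibly discrete.
\begin{enumerate}
\item A set $P=P^{-1}\subseteq G$ is \emph{thick} if there is $k$ such that any $g_1,\dots,g_k\in G$ satisfy $g_i^{-1}g_j\in P$ for some $i<j$. A set is \emph{normal} if it is invariant under conjugation.
\item A \emph{Bohr neighborhood} (or a \emph{Bohr set}, if $G$ is discrete) is a set containing the preimage of a neighborhood under a continuous homomorphism from $G$ to a compact group. The group $G$ is \emph{minimally almost periodic} if every such homomorphism is trivial.
\end{enumerate}
\end{definition}

Thickness is preserved by finite intersections (by Ramsey's theorem), by preimages under homomorphisms, and by images under epimorphisms. If $P$ is thick, then $G=PY$ for a finite set $Y$.

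\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] If $P$ is a thick neighborhood in $G$, then $P^3$ contains a normal thick neighborhood.
\item[(ii)] If $\pi\colon G\to\Gamma$ is an epimorphism onto a discrete group and $B$ is a Bohr neighborhood in $G$, then $\pi[B]$ is a Bohr set.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $G=PY$ with $Y$ finite. The set $Q=\bigcap_{y\in Y}y^{-1}Py$ is a thick neighborhood, and all its conjugates lie in $P^3$. Take their union.

(ii) Let $B\supseteq\theta^{-1}[O]$, where $\theta\colon G\to K$ has dense image in a compact group and $O$ is an open neighborhood. Let $N$ be the closure of $\theta[\ker\pi]$. Then $\pi[B]$ contains the preimage of $ON/N$ under the induced map $\Gamma\to K/N$.
\end{proof}

For a topological group $G$ with all subsets named, let $X_G$ be the intersection of the sets $P^*$, where $P$ ranges over the normal thick neighborhoods. By saturation, $X_G^n$ is the intersection of the sets $(P^*)^n$. Put
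\[
{G^*}^{000}=\bigcup_{n} X_G^n,\qquad
{G^*}^{00}=\bigcap\{B^*: B \text{ a Bohr neighborhood in } G\}.
\]
These are normal subgroups of $G^*$, the first is contained in the second, and both commute with finite direct products. For discrete $G$ they are the components from the first paragraph. This follows from Lemma \ref{lem:basic}(i) and the known descriptions of those components, for which see \cite{Gi, KP}. Topological components are studied in \cite{KP, HKP}, but we need only the definition just given.

The following fact is essentially due to F\o lner \cite{Fo}. All actions on probability spaces in this paper are Borel, measure preserving actions on standard spaces.

\begin{fact}\label{fact:folner}
Let a locally compact group $G$ act on a probability space $(W,\mu)$, let $\mu(E)>0$, and put $R=\{g:\mu(gE\cap E)>0\}$. Then $R^2$ is a Bohr neighborhood.
\end{fact}

\begin{proof}
Project $1_E$ to the closed span of the finite-dimensional subrepresentations of $L^2(W)$ and to its orthogonal complement. This gives $\mu(gE\cap E)=f_c(g)+f_w(g)$. Here $f_c$ is almost periodic with $f_c(e)\geq \mu(E)^2=:2\varepsilon$, and $|f_w|$ has mean zero for the invariant mean on weakly almost periodic functions. Choose a Bohr neighborhood $B$ with $f_c>\varepsilon$ on $B^2$, and let $g\in B$. The function $h\mapsto|f_w(h)|+|f_w(hg)|$ has mean zero, so it is less than $\varepsilon$ at some $h\in B$. Then $h,hg\in R$, and $R=R^{-1}$.
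\end{proof}

\section{Connected components and commuting actions}\label{sec:main}

The plan of this section is the following. We first recall what we need about extensions of ergodic actions. We then prove Proposition \ref{prop:main}, which transfers an approximate trivialization of a cocycle from an ergodic action to any action commuting with it. Applying this twice gives the main theorem (Theorem \ref{thm:main}). Finally, we deduce the description of ${\Gamma^*}^{00}/{\Gamma^*}^{000}$.

Let a locally compact group $A$ act ergodically on a probability space $W$. An \emph{extension} of $W$ is a probability $A$-space $V$ with a measure preserving $A$-map $V\to W$. It is a \emph{group extension} if $V$ is ergodic and $W=V/M_V$ for a free, measure preserving action of a compact metrizable group $M_V$ commuting with $A$. We write $V\times_WV$ for the relatively independent product.

\begin{fact}[\cite{Fu, Z1, Z2}]\label{fact:FZ}
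\begin{enumerate}
\item[(i)] If $V$ is a group extension, then every $A$-automorphism of $V$ over $W$ belongs to $M_V$.
\item[(ii)] A factor map $p\colon V'\to V$ over $W$ between group extensions is equivariant for a continuous epimorphism $p_*\colon M_{V'}\to M_V$, and it identifies $V$ with $V'/\ker p_*$.
\item[(iii)] Any countably many group extensions are factors over $W$ of a single group extension.
\item[(iv)] Every ergodic extension $V\to W$ has an intermediate factor $V_0$, which is a factor over $W$ of a group extension, such that every invariant subset of $V\times_WV$ is the preimage of a subset of $V_0\times_WV_0$.
\end{enumerate}
\end{fact}

In (iv), $V_0$ is the largest intermediate factor with relatively discrete spectrum. We also use Mackey's point realization theorem, and the fact that almost equivariant maps can be made equivariant on an invariant conull set \cite[Appendix B]{Z3}.

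\begin{definition}
A \emph{compact cover} of a locally compact group $L$ is a continuous epimorphism $\wt L\to L$ of locally compact groups such that the kernel $M$ is a compact Lie group and the image of $\wt L$ in $\aut(M)$ is relatively compact.
\end{definition}

We will work in the following two settings.

\begin{itemize}
\item[$(0)$] $H$ is a countable group with a bi-invariant metric $d$, with values in $\N\cup\{\infty\}$. We write $|h|=d(h,e)$, and we assume that $\{h:|h|\leq1\}$ is thick. A locally compact group $A$ acts ergodically on a probability space $W$. The map $\alpha\colon A\times W\to H$ is a Borel cocycle, i.e.\ $\alpha(aa',w)=\alpha(a,a'w)\alpha(a',w)$, and $\psi\colon A\to H$ is a Borel function.
\item[$(00)$] In addition to $(0)$, a locally compact group $L$ acts on $W$ commuting with $A$, and $\alpha$ is extended to a Borel cocycle of $A\times L$.
\end{itemize}

We keep the letter $\alpha$ for the pullback of $\alpha$ to any extension $V$ of $W$. For a measurable $b\colon V\to H$ put
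\[
\alpha^b(a,v)=b(av)^{-1}\alpha(a,v)\,b(v).
\]
We call $b$ an \emph{$r$-section} if $d(\alpha^b(a,v),\psi(a))\leq r$ for almost all $(a,v)\in A\times V$.

\begin{remark}\label{rem:sections}
Consider Situation $(0)$, and let $b$ be an $r$-section on $V$.
\begin{enumerate}
\item[(i)] If $b'$ is measurable and $d(b,b')\leq t$ almost everywhere, then $b'$ is an $(r+2t)$-section.
\item[(ii)] If $V$ is ergodic and $b'$ is an $r$-section on $V$, then
\[\esup d(b,b')\leq\einf d(b,b')+2r.\]
\end{enumerate}
\end{remark}

\begin{proof}
(i) is immediate from bi-invariance. For (ii), put $f=d(b,b')$. Almost everywhere, $b(av)\psi(a)$ is within $r$ of $\alpha(a,v)b(v)$, and the same holds for $b'$. So $f(av)\leq f(v)+2r$ for almost all $(a,v)$. For any two sets $E,E'\subseteq V$ of positive measure, the set of $a$ such that $aE\cap E'$ has positive measure is open and, by ergodicity, non-empty. Apply this to two level sets of $f$.
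\end{proof}

\begin{proposition}\label{prop:main}
Consider Situation $(00)$. Suppose that some extension of the $A$-space $W$ carries an $r$-section, where $r\geq1$. Then there are:
\begin{itemize}
\item a group extension $V$ of the $A$-space $W$, with a $300r$-section $b$,
\item a compact cover $\wt L\to L$ with kernel $M_V$, and an action of $\wt L$ on $V$ which extends that of $M_V$, commutes with $A$, and covers the action of $L$ on $W$.
\end{itemize}
Moreover, for every $l\in\wt L$:
\begin{enumerate}
\item[(i)] $\esup|\alpha^b(l,\cdot)|\leq\einf|\alpha^b(l,\cdot)|+600r$,
\item[(ii)] if $\psi\equiv e$, then the essential range of $\alpha^b(l,\cdot)$ has diameter at most $600r$.
\end{enumerate}
\end{proposition}

It is essential that the constants do not depend on how thick the unit ball of $H$ is.

\begin{proof}
Put $\rho=5r$ and $s=2+6\rho$.

\begin{clm}
Some group extension carries a $\rho$-section.
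\end{clm}

\begin{proof}[Proof of Claim 1]
Let $b$ be an $r$-section on $V$. Almost every ergodic component of $V$ is an extension of $W$ on which $b$ is an $r$-section, so we may assume that $V$ is ergodic. Take $V_0$ from Fact \ref{fact:FZ}(iv).

Let $E$ be the union of those ergodic components of $V\times_WV$ on which $d(b(v),b(v'))\leq2r$ almost everywhere. By Remark \ref{rem:sections}(ii), $E$ contains almost every pair $(v,v')$ with $b(v)=b(v')$. Being invariant, $E$ comes from $V_0\times_WV_0$.

Choose $(v_1,v_2,v_3)$ at random from $(V\times_{V_0}V)\times_WV$. Each of the pairs $(v_1,v_3)$ and $(v_2,v_3)$ is distributed as in $V\times_WV$, and they have the same image in $V_0\times_WV_0$. So, almost surely, $b(v_1)=b(v_3)$ implies $(v_2,v_3)\in E$, and hence $d(b(v_1),b(v_2))\leq2r$. As $H$ is countable, the event $b(v_1)=b(v_3)$ has positive conditional probability given almost any $(v_1,v_2)$. Therefore $d(b(v_1),b(v_2))\leq2r$ almost everywhere on $V\times_{V_0}V$.

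For $u\in V_0$ let $b_0(u)$ be the first element, in a fixed enumeration of $H$, which $b$ takes with positive probability on the fiber over $u$. Then $d(b,b_0)\leq2r$ almost everywhere, so $b_0$ is a $5r$-section on $V_0$. Pull it back to a group extension.
\end{proof}

Let $V$ be a group extension. If $b$ is a $\rho$-section on $V$ and $m\in M_V$, then so is $b\circ m$. Call $m\in M_V$ \emph{small} if
\[
d(b\circ m',b)\leq s\quad\text{almost everywhere}
\]
for every factor map $p\colon V'\to V$ of group extensions, every $m'\in p_*^{-1}(m)$, and every $\rho$-section $b$ on $V'$. Let $U_V$ be the set of small elements. It is symmetric and normal. It is also closed, because each $p_*$ is open and $m'\mapsto b\circ m'$ is continuous in measure. By definition,
\begin{equation}\label{eq:mono}
p_*^{-1}[U_V]\subseteq U_{V'}\quad\text{for every factor map } p\colon V'\to V.
\end{equation}

\begin{clm}
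For some group extension $V$, the set $U_V$ is a neighborhood.
\end{clm}

\begin{proof}[Proof of Claim 2]
Consider group extensions $V$ together with $\rho$-sections $b_1,\dots,b_k$ such that $d(b_i,b_j)>1$ almost everywhere for $i\neq j$. By Claim 1 the value $k=1$ occurs, and by thickness of the unit ball $k$ is bounded. Choose these data with $k$ maximal.

Let $b$ be a $\rho$-section on a group extension $V'$, and let $p\colon V'\to V$ be a factor map. By maximality, there is $i$ with $d(b,b_i\circ p)\leq1$ on a set of positive measure. By Remark \ref{rem:sections}(ii), $d(b,b_i\circ p)\leq1+2\rho$ almost everywhere. If $m\in M_V$ is close enough to $e$, then for each $j$ the functions $b_j\circ m$ and $b_j$ agree on a set of positive measure, so $d(b_j\circ m,b_j)\leq2\rho$ almost everywhere. For any lift $m'$ of such an $m$ we get $d(b\circ m',b)\leq2(1+2\rho)+2\rho=s$.
\end{proof}

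Let $\eta$ be the supremum of the normalized Haar measures of the sets $U_V$. By Claim 2, $\eta>0$. By \eqref{eq:mono} and Fact \ref{fact:FZ}(iii), the supremum is attained by a group extension $V_1$ which carries a $\rho$-section $b_1$. Put $U=U_{V_1}$, and expand the class function $1_U$ in the irreducible characters of $M_{V_1}$:
\[
1_U=\sum_\sigma c_\sigma\chi_\sigma .
\]
The coefficients are real, $\sum c_\sigma^2=\eta$, and the coefficient of the trivial character is $\eta$. Define
\[
S=\{\sigma:|c_\sigma|\geq\eta^2/2\},\qquad N=\bigcap_{\sigma\in S}\ker\sigma,\qquad V=V_1/N .
\]
The set $S$ is finite, so $M_V=M_{V_1}/N$ is a compact Lie group.

\begin{clm}
$V$ carries a $300r$-section.
\end{clm}

\begin{proof}[Proof of Claim 3]
The fourth convolution power of $1_U$ is the continuous function $\sum_\sigma c_\sigma^4(\dim\sigma)^{-3}\chi_\sigma$. At a point of $N$, the terms with $\sigma\in S$ sum to at least $\eta^4$. The absolute values of the other terms sum to at most $\eta^5/4$. Hence $N\subseteq U^4$, and so $d(b_1\circ m,b_1)\leq4s$ almost everywhere for each $m\in N$.

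Choosing a value of positive probability on each $N$-orbit, as in Claim 1, we get $b\colon V\to H$ with $d(b,b_1)\leq4s$. It is a $(\rho+8s)$-section, and $\rho+8s=245r+16\leq300r$.
\end{proof}

\begin{clm}
Every $l\in L$ is covered by an $A$-automorphism of $V$ which normalizes $M_V$ and permutes $S$.
\end{clm}

\begin{proof}[Proof of Claim 4]
For a group extension $q\colon V'\to W$, let $(V')^l$ be the same $A$-space with the projection $l\circ q$. It is a group extension with the same compact group. We have $\alpha(a,lw)\alpha(l,w)=\alpha(l,aw)\alpha(a,w)$. Therefore
\[
b\longmapsto \bigl(v\mapsto\alpha(l,q(v))\,b(v)\bigr)
\]
is a bijection from the $\rho$-sections on $V'$ to the $\rho$-sections on $(V')^l$. It does not change the functions $d(b\circ m,b)$. Consequently, $V_1^l$ has the same set $U$ of small elements as $V_1$.

Take a group extension $V'$ with factor maps $p\colon V'\to V_1$ and $p'\colon V'\to V_1^l$ over $W$. By \eqref{eq:mono} and the maximality of $\eta$, both $p_*^{-1}[U]$ and $(p'_*)^{-1}[U]$ coincide with $U_{V'}$ up to null sets. So they have the same Fourier coefficients. Thus $S$ has the same pullback under $p_*$ and under $p'_*$, and $p_*^{-1}[N]=(p'_*)^{-1}[N]$. Dividing $V'$ by this subgroup gives an isomorphism $V_1^l/N\to V_1/N$ over $W$ which respects $S$. This is the required automorphism.
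\end{proof}

Let $\wt L$ be the group of pairs $(l,\lambda)$, where $l\in L$ and $\lambda$ is an $A$-automorphism of $V$ covering $l$. It is a closed subgroup of the Polish group $L\times\aut(V)$. The projection $\wt L\to L$ is onto by Claim 4, and hence open. By Fact \ref{fact:FZ}(i), its kernel is the compact group $M_V$. So $\wt L$ is locally compact.

By Claim 4, $\wt L$ preserves the equivalence class of the faithful representation $\bigoplus_{\sigma\in S}\sigma\colon M_V\to U(n)$. Hence it acts on $M_V$ by automorphisms induced by the normalizer of $M_V$ in $U(n)$, which is compact. Thus $\wt L\to L$ is a compact cover.

Finally, let $b$ be given by Claim 3, let $l\in\wt L$, and put $b_l(v)=\alpha(l,v)^{-1}b(lv)$. Since $l$ commutes with $A$, we have $\alpha^{b_l}(a,v)=\alpha^b(a,lv)$. So $b_l$ is a $300r$-section. For $h\in H$,
\[
d(\alpha^b(l,v),h)=d(b(v),b_l(v)h).
\]
Taking $h=e$ and using Remark \ref{rem:sections}(ii), we get (i). If $\psi\equiv e$, then $b_lh$ is a $300r$-section for every $h$. Taking $h$ in the essential range of $\alpha^b(l,\cdot)$, we get (ii).
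\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be an irreducible lattice in $G=G_1\times G_2$, and let $P\subseteq\Gamma$ be thick. Then there are:
\begin{itemize}
\item compact covers $\wt G_i\to G_i$, whose product we denote by $\pi\colon\wt G\to G$,
\item a closed subgroup $\wt\Gamma\leq\wt G$ with $\pi[\wt\Gamma]=\Gamma$,
\item a normal thick neighborhood $Q$ in $\wt G$,
\end{itemize}
such that for all $n\geq1$
\[
\pi\bigl[Q^n\cap\wt\Gamma\bigr]\subseteq P^{Cn},\qquad\text{where } C=10^8 .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:basic}(i), $P^3$ contains a normal thick set. Let $d$ be the word metric on $H=\Gamma$ with respect to this set, and choose a finite $Y\subseteq H$ such that each element of $H$ is within distance $1$ of $Y$. Fix a Borel section $\tau\colon G/\Gamma\to G$, and let
\[
\alpha(g,z)=\tau(gz)^{-1}g\,\tau(z)\in\Gamma .
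\]
By irreducibility, each of $G_1$ and $G_2$ acts ergodically on $G/\Gamma$.

\medskip
\noindent\emph{Step 1: a random walk on $G_1$.}
Let $\nu$ be a symmetric probability measure with full support on a countable dense subgroup of $G_1$, and let $\Omega=(G_1,\nu)^{\Z}$. On $W=\Omega\times G/\Gamma$ consider the transformation $T$ which shifts $\omega\in\Omega$ and sends $z$ to $\omega_0z$. It is ergodic by the random ergodic theorem \cite{Ka}, and it commutes with the action of $G_2$ on the second coordinate. The cocycle $\alpha$ induces a cocycle of $\Z\times G_2$ on $W$, whose value at the generator of $\Z$ is $\alpha(\omega_0,z)$. We are in Situation $(00)$ with $A=\Z$, $L=G_2$ and $\psi\equiv e$.

For $w\in W$ let
\[
F_w=\bigl\{y\in Y^{\Z}: d\bigl(\alpha(i,w)^{-1}y_i,\ \alpha(j,w)^{-1}y_j\bigr)\leq2\text{ for all }i,j\in\Z\bigr\}.
\]
This set is compact, and the shift maps it onto $F_{Tw}$. It contains a point depending measurably on $w$: take $y_i$ within distance $1$ of $\alpha(i,w)$. Consider the probability measures on $W\times Y^{\Z}$ which project to the given measure on $W$ and are concentrated on $\{(w,y):y\in F_w\}$. They form a non-empty, convex, weak$^*$ compact subset of the dual of $L^1(W,C(Y^{\Z}))$, invariant under the product of $T$ and the shift. A fixed point makes $W\times Y^\Z$ an extension of $W$, on which $(w,y)\mapsto y_0$ is a $2$-section.

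Proposition \ref{prop:main} now gives a compact cover $\wt G_2\to G_2$, acting on an extension $V'$ of $W$, and a function $b'\colon V'\to H$. For each $g\in\wt G_2$, the essential range of $\alpha^{b'}(g,\cdot)$ has diameter at most $1200$. Let $\psi(g)$ be the first element of this range in a fixed enumeration of $H$. Then $\psi\colon\wt G_2\to H$ is Borel.

\medskip
\noindent\emph{Step 2: from $G_2$ back to $G_1$.}
Forget the random walk, and regard $V'\to W\to G/\Gamma$ as an extension of $\wt G_2$-spaces. We are in Situation $(00)$ with the space $G/\Gamma$, the groups $A=\wt G_2$ and $L=G_1$, and the new $\psi$. The function $b'$ is a $1200$-section. Proposition \ref{prop:main} gives a compact cover $\wt G_1\to G_1$, an action of $\wt G=\wt G_1\times\wt G_2$ on an extension $V$ of $G/\Gamma$, and a $360000$-section $b$ on $V$.

The group $\wt G$ is transitive on $G/\Gamma$, and its subgroup $M_V\leq\ker\pi$ is transitive on the fibers of $V$. So, up to null sets, $V=\wt G/\wt\Gamma$ for a closed subgroup $\wt\Gamma$. Choosing the base point above the coset $\Gamma$, we have $\pi[\wt\Gamma]=\Gamma$. Define $\Phi\colon\wt G\to\Gamma$ by
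\[
\Phi(x)=b(x\wt\Gamma)^{-1}\,\tau(\pi(x)\Gamma)^{-1}\,\pi(x).
\]
Then, for $g,x\in\wt G$ and $\gamma\in\wt\Gamma$,
\begin{equation}\label{eq:Phi}
\alpha^b(g,x\wt\Gamma)=\Phi(gx)\Phi(x)^{-1},\qquad \Phi(x\gamma)=\Phi(x)\pi(\gamma).
\end{equation}

\medskip
\noindent\emph{Step 3: the neighborhood $Q$.}
Put $\ell(g)=\esup_x d(\Phi(gx),\Phi(x))$. This function is symmetric and subadditive. Translation is continuous in measure, so a value in the essential range of $\alpha^b(g,\cdot)$ stays in the essential range when $g$ is perturbed slightly. In particular, $\ell$ is lower semicontinuous. We claim that
\begin{equation}\label{eq:osc}
\ell(g)\leq\einf_x d(\Phi(gx),\Phi(x))+720000\qquad\text{for all } g\in\wt G_1\cup\wt G_2 .
\end{equation}
For $g\in\wt G_1$ this is Proposition \ref{prop:main}(i). For almost every $g\in\wt G_2$, the essential range of $\alpha^b(g,\cdot)$ has diameter at most $720000$, because $b$ is a $360000$-section. By the observation on perturbations, the same holds for every $g\in\wt G_2$. This proves \eqref{eq:osc}.

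Let $c=720001$ and $P_i=\{g\in\wt G_i:\ell(g)\leq c\}$. If $g$ is close to $e$, then $\Phi(gx)=\Phi(x)$ on a set of positive measure. So $P_i$ is a neighborhood, by \eqref{eq:osc}. Next, let $k$ witness the thickness of the unit ball of $H$, and let $g_1,\dots,g_k\in\wt G_i$. For some $j<j'$ we have $d(\Phi(g_j^{-1}x),\Phi(g_{j'}^{-1}x))\leq1$ on a set of positive measure. Then $g_j^{-1}g_{j'}\in P_i$ by \eqref{eq:osc}. So $P_i$ is thick.

By Lemma \ref{lem:basic}(i), there is a normal thick neighborhood $Q\subseteq(P_1\times P_2)^3$. We have $\ell\leq6c$ on $Q$. Choose $E\subseteq\wt G$ of positive Haar measure such that $\Phi$ is constant on $E$ and $EE^{-1}\subseteq Q$. Let $\gamma\in Q^n\cap\wt\Gamma$. By Fubini's theorem, $d(\Phi(y\gamma),\Phi(x))\leq\ell(y\gamma x^{-1})$ for almost all $(x,y)$. Pick such a pair in $E\times E$. Then $y\gamma x^{-1}=(y\gamma y^{-1})(yx^{-1})\in Q^{n+1}$, and \eqref{eq:Phi} gives
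\[
|\pi(\gamma)|=d(\Phi(y\gamma),\Phi(x))\leq6c(n+1)\leq12cn .
\]
The unit ball lies in $P^3$, so $\pi(\gamma)\in P^{36cn}\subseteq P^{Cn}$.
\end{proof}

Normal thick neighborhoods and Bohr neighborhoods of $G$ meet $\Gamma$ in sets of the same kind. Hence ${\Gamma^*}^{00}\leq{G^*}^{00}$ and ${\Gamma^*}^{000}\leq{G^*}^{000}$, and the map in the next corollary is well defined.

\begin{corollary}\label{cor:main}
Let $\Gamma$ be an irreducible lattice in $G=G_1\times G_2$. Then the natural map
\[
{\Gamma^*}^{00}/{\Gamma^*}^{000}\longrightarrow{G_1^*}^{00}/{G_1^*}^{000}\times{G_2^*}^{00}/{G_2^*}^{000}
\]
is onto, and its kernel is central.
\end{corollary}

\begin{proof}
We begin with the kernel. Let $g\in{\Gamma^*}^{00}$ and $h\in\Gamma^*\cap X_G^n$. We must show that $ghg^{-1}h^{-1}\in{\Gamma^*}^{000}$. Fix a thick $P\subseteq\Gamma$, apply Theorem \ref{thm:main}, and put $M=\ker\pi$. As $\pi$ is a compact cover, the set
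\[
D=\{x\in\wt G: xmx^{-1}m^{-1}\in Q\text{ for all }m\in M\}
\]
is a Bohr neighborhood. By Lemma \ref{lem:basic}(ii), $B=\pi[D\cap\wt\Gamma]$ is a Bohr set, so $g\in B^*$. Also $\pi[Q]$ is a normal thick neighborhood, so $h\in(\pi[Q]^*)^n$.

Let $x\in D\cap\wt\Gamma$, and let $y\in\wt\Gamma$ satisfy $\pi(y)\in\pi[Q]^n$. Write $y=qm$ with $q\in Q^n$ and $m\in M$. Then
\[
xyx^{-1}y^{-1}=(xqx^{-1})(xmx^{-1}m^{-1})q^{-1}\in Q^{2n+1}\cap\wt\Gamma .
\]
Applying $\pi$ and passing to the monster model, we get $ghg^{-1}h^{-1}\in(P^*)^{C(2n+1)}$. The exponent does not depend on $P$, so $ghg^{-1}h^{-1}\in X_\Gamma^{C(2n+1)}$.

For surjectivity, let $P$ be a normal thick neighborhood in $G$, and let $B$ be a Bohr set in $\Gamma$. Choose a homomorphism $\theta$ from $\Gamma$ to a compact metrizable group $K$, and an open neighborhood $O$ in $K$, such that $B_0=\theta^{-1}[O^{-1}O]$ satisfies $B_0^2\subseteq B$. Embedded diagonally, $\Gamma$ is a lattice in $G\times K$. Let $E\subseteq(G\times K)/\Gamma$ be the image of $\operatorname{int}(P)\times O$. If $g\in G$ and $gE$ meets $E$, then $g\in PB_0P=P^2B_0$. By Fact \ref{fact:folner}, $P^4B$ is a Bohr neighborhood in $G$. By saturation, ${G^*}^{00}\subseteq X_G^4\cdot{\Gamma^*}^{00}$.
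\end{proof}

\section{Central extensions}\label{sec:ext}

We now assume that the factors contribute nothing to the quotient in Corollary \ref{cor:main}, and we bound what remains in terms of 2-cocycles.

\begin{definition}
A topological group $G$ is \emph{$n$-absolutely connected} if $P^n=G$ for every normal thick neighborhood $P$.
\end{definition}

Such a group is minimally almost periodic, and satisfies ${G^*}^{000}=G^*$. If it is discrete, then by Lemma \ref{lem:basic}(i) it is \emph{absolutely connected} in the sense of \cite{Gi, GK}. This means that in every first order expansion, and over every small set of parameters, it has no proper invariant subgroup of bounded index.

Let $H^2(G,\T)$ be the group of classes of topological central extensions of a locally compact group $G$ by the circle group \cite{Mo}. For a lattice $\Gamma\leq G$, let $\M(\Gamma)\leq H^2(G,\T)$ consist of the classes whose restriction to $\Gamma$ is the multiplier of a finite-dimensional projective unitary representation.

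\begin{theorem}\label{thm:ext}
Let $\Gamma$ be an irreducible lattice in $G=G_1\times G_2$, and suppose that $G$ is $n$-absolutely connected.
\begin{enumerate}
\item[(i)] The group ${\Gamma^*}^{00}/{\Gamma^*}^{000}$ is abelian.
\item[(ii)] Suppose that $\M(\Gamma)$ is finite, of order $k$, and put $N=C(3kn+1)$. Then $P^N$ is a Bohr set for every thick $P\subseteq\Gamma$. In particular, ${\Gamma^*}^{00}={\Gamma^*}^{000}$.
\item[(iii)] If, in addition, $\Gamma$ is minimally almost periodic, then it is absolutely connected.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) follows from Corollary \ref{cor:main}, and (iii) follows from (ii). To prove (ii), apply Theorem \ref{thm:main} to $P$, and put $M=\ker\pi$.

Let $A$ be the kernel of the map from $\wt G$ to its Bohr compactification. Since $G$ is minimally almost periodic, $M$ maps onto this compactification. So $\wt G=AM$, and $\wt G/A$ is compact. Since $\pi$ is a compact cover, $A$ centralizes $M$. Therefore $Z=A\cap M$ is central in $\wt G$, and $A/Z\cong G$.

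Let $A'$ be the closure of $[A,A]$. The group $G$ has no non-trivial Hausdorff abelian quotient, so $A=A'Z$. Then $\wt G/A'$ is compact, and hence $A'=A$. It follows that the homomorphism $\chi\mapsto c_\chi$, which sends a character of $Z$ to the class in $H^2(G,\T)$ of the extension of $G$ induced from $A$, is injective.

Put $M_0=M\cap\wt\Gamma$ and $Z_0=Z\cap\wt\Gamma$. We claim that $|Z/Z_0|\leq k$. For each $x$ in $A_\Gamma=A\cap\pi^{-1}[\Gamma]$ there is $m\in M$, unique modulo $M_0$, with $xm\in\wt\Gamma$. The element $m$ normalizes $M_0$, because $xm$ and $x$ do. Since $A$ centralizes $M$, the rule $x\mapsto mM_0$ defines a homomorphism from $A_\Gamma$ to the compact group $N_M(M_0)/M_0$. On $Z$ it is given by $z\mapsto z^{-1}M_0$, so it embeds $Z/Z_0$ as a closed central subgroup. Thus every character $\chi$ of $Z/Z_0$ gives the action of $Z$ in some finite-dimensional unitary representation of $A_\Gamma$. This means that $c_\chi\in\M(\Gamma)$, and the claim follows.

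The set $\pi[Q\cap A]$ is a normal thick neighborhood in $G$. So $R=(Q\cap A)^n$ satisfies $A=RZ$. The open normal subgroup of $A$ generated by $R$ therefore has abelian quotient, and so it equals $A$. Hence the image of $R$ in $A/Z_0$ is a symmetric generating set, and $k$ of its translates cover the group. A geodesic in the associated Cayley graph has at most three vertices in each translate. Thus $A=R^{3k}Z_0$.

The set $AQ$ is a Bohr neighborhood in $\wt G$, and it is contained in $Q^{3kn+1}Z_0$. Since $Z_0\leq\wt\Gamma\cap\ker\pi$, we get
\[
\pi\bigl[AQ\cap\wt\Gamma\bigr]\subseteq\pi\bigl[Q^{3kn+1}\cap\wt\Gamma\bigr]\subseteq P^N .
\]
The left hand side is a Bohr set by Lemma \ref{lem:basic}(ii).
\end{proof}

The theorem can be read as a statement on almost homomorphisms, with a constant that does not depend on the target.

\begin{corollary}\label{cor:almost}
Assume the hypotheses of Theorem \ref{thm:ext}(ii). Let $K$ be a compact group with a compatible bi-invariant metric $\delta$, let $\varepsilon>0$, and let $f\colon\Gamma\to K$ satisfy $\delta(f(gh),f(g)f(h))\leq\varepsilon$ for all $g,h$. Then $\delta(f(g),e)\leq3N\varepsilon$ for all $g$ in a Bohr set. If $\Gamma$ is minimally almost periodic, this holds for all $g\in\Gamma$.
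\end{corollary}

\begin{proof}
If $\delta(f(g),f(h))\leq\varepsilon$, then $\delta(f(g^{-1}h),e)\leq2\varepsilon$. As $K$ is compact, the set $P$ of those $g$ for which $f(g)$ and $f(g^{-1})$ are both within $2\varepsilon$ of $e$ is thick. The required bound holds on $P^N$.
\end{proof}

Two observations help to verify the hypotheses. Call an element of a topological group \emph{contracted} if $e$ lies in the closure of its conjugacy class.

\begin{remark}\label{rem:contracted}
\begin{enumerate}
\item[(i)] Contracted elements belong to every normal neighborhood. So if each element of $G$ is a product of $n$ contracted elements, then $G$ is $n$-absolutely connected. This hypothesis passes to finite direct products.
\item[(ii)] If $G_1$ and $G_2$ are topologically perfect, then their preimages in any topological central extension of $G_1\times G_2$ commute. Hence $H^2(G_1\times G_2,\T)=H^2(G_1,\T)\times H^2(G_2,\T)$.
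\end{enumerate}
\end{remark}

\section{Examples}\label{sec:ex}

We apply Theorem \ref{thm:ext} to two families of groups. The first consists of lattices in products of trees, and includes groups which are not linear. The second consists of subgroups of algebraic groups over global fields, where the anisotropic case is the interesting one.

\subsection{Applications of Theorem \ref{thm:ext}: products of trees}

Let $F$ be a 2-transitive permutation group of degree $q\geq3$ whose point stabilizers are perfect, for instance the alternating group $A_q$ with $q\geq6$. Let $U(F)$ be the universal group of Burger and Mozes \cite{BM1}. It consists of the automorphisms of the $q$-regular tree whose local action at each vertex, read off a fixed legal coloring of the edges, lies in $F$. Let $U(F)^+$ be its subgroup of index $2$ which preserves the bipartition of the vertices.

\begin{lemma}\label{lem:trees}
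Every element of $U(F)^+$ is a product of boundedly many contracted elements, and $H^2(U(F)^+,\T)$ is finite.
\end{lemma}

\begin{proof}
Put $G=U(F)^+$, and let $K_v$ be the stabilizer of a vertex $v$. By a \emph{branch group} we mean here the group of elements of $G$ supported on a given half-tree. It is an iterated wreath product of copies of a point stabilizer of $F$, so it is topologically perfect. Since $G$ is edge-transitive, a branch group has conjugates inside any neighborhood. In particular, its elements are contracted. An edge stabilizer is a direct product of two branch groups, and the kernel of $K_v\to F$ is a direct product of $q$ of them.

The finite group $F$ is generated by its point stabilizers. So each element of $K_v$ is a product of boundedly many elements of edge stabilizers. By 2-transitivity, each $K_u$ is transitive on every sphere around $u$. If $g\in G$ and $u$ is the midpoint of $[v,gv]$, it follows that $g\in K_uK_v$. This proves the first assertion.

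Consider a topological central extension of $G$ by $\T$. A finite-dimensional continuous projective representation of the profinite group $K_v$ has finite image, so the extension splits over an open subgroup. Hence it splits over every branch group. By perfectness these splittings are unique, and lifts of commuting branch groups commute. So the kernel of $K_v\to F$ has a lift which is normal in the preimage of $K_v$. Thus the restriction of our class to $K_v$ comes from the finite group $H^2(F,\T)$.

Finally, $G=K_u*_IK_v$ for an edge $uv$ with stabilizer $I$. If the extension splits over $K_u$ and over $K_v$, then the splittings agree on the topologically perfect group $I$, and the extension splits over $G$. So $H^2(G,\T)$ is finite.
\end{proof}

Theorem \ref{thm:ext}, Remark \ref{rem:contracted} and Lemma \ref{lem:trees} give the following.

\begin{example}\label{ex:trees}
Let $F_1$ and $F_2$ be as above. Every irreducible lattice $\Gamma$ in $U(F_1)^+\times U(F_2)^+$ satisfies ${\Gamma^*}^{00}={\Gamma^*}^{000}$.
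\end{example}

\begin{example}\label{ex:BM}
For large even $q$ and $q'$, Burger and Mozes \cite{BM2} constructed irreducible cocompact lattices in $U(A_q)^+\times U(A_{q'})^+$ which are simple, torsion free and finitely presented. They are amalgams of two finitely generated free groups over a finitely generated subgroup. These groups are absolutely connected.
\end{example}

\begin{proof}
By Mal'cev's theorem, an infinite, finitely generated simple group has no non-trivial finite-dimensional representation. So it is minimally almost periodic, and Theorem \ref{thm:ext}(iii) applies.
\end{proof}

\begin{remark}
Irreducibility cannot be dropped. The group $U(A_q)^+\times U(A_{q'})^+$ also contains, as a cocompact lattice, a product of two non-abelian free groups. By \cite[Subsection 4.2]{GK}, the two components of this lattice differ. Comparing it with Example \ref{ex:BM}, we see that the property in Question \ref{q:main} is invariant neither under quasi-isometry nor under measure equivalence.
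\end{remark}

\subsection{Applications of Theorem \ref{thm:ext}: algebraic groups over global fields}

Let $k$ be a global field, and let $\GG$ be a simply connected, absolutely almost simple algebraic group over $k$. Let $\mathcal A$ be the finite set of places $v$ at which $\GG$ is anisotropic, that is, for which $\GG(k_v)$ is compact. For reduction theory, approximation theorems and the structure of the groups $\GG(k_v)$ we refer to \cite[Chapters I and II]{Ma}.

\begin{lemma}\label{lem:local}
There is $n$ such that, for every $v\notin\mathcal A$, each element of $\GG(k_v)$ is a product of $n$ contracted elements.
\end{lemma}

\begin{proof}
First fix $v$. Let $D\subseteq\GG(k_v)$ be the union of the unipotent radicals of the parabolic subgroups. It is a symmetric, normal, $\sigma$-compact set of contracted elements. It generates $\GG(k_v)$, by the solution of the Kneser--Tits problem over local fields. By Baire's theorem, every compact set lies in a power of $D$.

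Let $T$ be the group of points of a maximal $k_v$-split torus. Let $w_1,\dots,w_j\in D^i$ represent the relative Weyl group. The products $\prod_l w_lt_lw_l^{-1}t_l^{-1}$, with $t_l\in T$, lie in $D^{2ij}$. They form a cocompact subgroup of $T$, because the Weyl group fixes no non-trivial character of the torus. By the Cartan decomposition, $\GG(k_v)=ETE$ for a compact set $E$. This gives a bound for the place $v$.

For all but finitely many $v$, the group $\GG$ is quasi-split over $k_v$. Over every field, a quasi-split simply connected group is generated by two opposite maximal unipotent subgroups \cite{St}. The quasi-split forms of a given type make up a definable family. So, by the compactness theorem, the number of factors needed is bounded independently of the field.
\end{proof}

\begin{example}\label{ex:arith}
Let $S$ be a finite set of places which contains the archimedean ones and at least two places outside $\mathcal A$. Let $\Gamma\leq\GG(k)$ be an $S$-arithmetic subgroup. Then ${\Gamma^*}^{00}/{\Gamma^*}^{000}$ is abelian. If $\GG(k_v)$ has finite fundamental group for every real place $v$, then ${\Gamma^*}^{00}={\Gamma^*}^{000}$.

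The last condition is automatic when $k$ is a function field or is totally imaginary. It also holds for the group of Hamilton quaternions of norm $1$ over $\Z[1/15]$, which is not boundedly generated \cite{CRRZ}.
\end{example}

\begin{proof}
The group $\Gamma$ is a lattice in $G=\prod_{v\in S\setminus\mathcal A}\GG(k_v)$. By strong approximation, it is irreducible for any splitting of the factors into two non-empty families. The group $H^2(\GG(k_v),\T)$ is finite if $v\notin\mathcal A$ is non-archimedean \cite{PRag}, and it is dual to the fundamental group if $v$ is archimedean. Now use Lemma \ref{lem:local}, Remark \ref{rem:contracted} and Theorem \ref{thm:ext}.
\end{proof}

Over global fields, the next example extends to all forms the absolute connectedness of Chevalley groups proved in \cite{Gi}.

\begin{example}\label{ex:rational}
Let $\Gamma=\GG(k)$ and $K=\prod_{v\in\mathcal A}\GG(k_v)$.
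\begin{enumerate}
\item The group ${\Gamma^*}^{00}/{\Gamma^*}^{000}$ is abelian.
\item If every finite-dimensional unitary representation of $\Gamma$ extends continuously to $K$, then ${\Gamma^*}^{00}={\Gamma^*}^{000}$.
\item $\Gamma$ is absolutely connected if and only if it is minimally almost periodic.
\end{enumerate}
\end{example}

\begin{proof}
Let $G$ be the restricted product of the groups $\GG(k_v)$ over $v\notin\mathcal A$. Let $G_1$ be one of these groups, and let $G_2$ be the restricted product of the others. By reduction theory and strong approximation, $\Gamma$ is an irreducible lattice in $G=G_1\times G_2$. Given a neighborhood $P$, every element of $G$ is the product of an element of $P$ and an element with finitely many non-trivial coordinates. So $G$ is $(n+1)$-absolutely connected, with $n$ as in Lemma \ref{lem:local}. This gives (1).

Assume the hypothesis of (2), and let $c\in\M(\Gamma)$ be witnessed by a homomorphism $\Gamma\to PU(j)$. The group $PU(j)$ has a faithful unitary representation, and $\Gamma$ is dense in $K$. So this homomorphism extends continuously to $K$, and the restriction of $c$ to $\Gamma$ equals that of a class $c'\in H^2(K,\T)$. Now $G\times K$ is the adelic group of $\GG$, and the class $c-c'\in H^2(G\times K,\T)$ vanishes on $\GG(k)$. Such classes form the metaplectic kernel, which is finite by Prasad and Rapinchuk \cite{PRap}. Since $c$ is the restriction of $c-c'$ to $G$, the group $\M(\Gamma)$ is finite. Theorem \ref{thm:ext}(ii) gives (2).

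If $\Gamma$ is minimally almost periodic, then the hypothesis of (2) holds trivially, and Theorem \ref{thm:ext}(iii) applies. The other implication in (3) is true for all groups.
\end{proof}

For a concrete anisotropic case, let $D$ be the central division algebra over $\Q$ with invariants $\frac12,\frac12,\frac13,\frac23$ at four primes and $0$ elsewhere. It has degree $6$, so $\mathcal A=\emptyset$ for $\SL_1(D)$. This group has no proper subgroup of finite index \cite{Se, SS}. By Margulis' superrigidity \cite[Chapter VIII]{Ma}, its finite-dimensional unitary representations have finite image. Hence $\SL_1(D)$ is absolutely connected, although it has no non-trivial unipotent element.

We close with two questions which our method leaves open. The first asks whether the computation of $H^2$ in Lemma \ref{lem:trees} can be avoided.

\begin{question}
Let $\Gamma$ be an irreducible cocompact lattice in $G_1\times G_2$, where each $G_i$ is a closed group of automorphisms of a locally finite tree, 2-transitive on the boundary. Is ${\Gamma^*}^{00}={\Gamma^*}^{000}$?
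\end{question}

Example \ref{ex:BM} says that a bi-invariant metric on a Burger--Mozes group is bounded if one of its balls is thick. Thickness was needed already to find a section along the random walk.

\begin{question}
Is every bi-invariant metric on the groups of Example \ref{ex:BM} bounded?
\end{question}

\end{document}
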